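\documentclass[10pt, a4paper]{amsproc}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\et}{\textup{\'et}}
\newcommand{\Gm}{\mathbb{G}_\mathrm{m}}
\newcommand{\m}{\boldsymbol{m}}
\newcommand{\Kgm}{K_{g,\m}}
\newcommand{\kgm}{k_{g,\m}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Ql}{\Q_\ell}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zl}{\Z_\ell}

\begin{document}

\title[High Kummer-faithfulness of fields of division points]
{A short proof of high Kummer-faithfulness for fields generated by division points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
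We give a short proof of the theorem of Asayama and Taguchi that a number
field stays highly Kummer-faithful when one adjoins, for every prime $p$, the
$p^{m_p}$-division points of the rational points of all semiabelian varieties
of bounded dimension. The proof uses no class field theory, local or global,
and no filtration by higher ramification groups. As a by-product, we find that
high, ordinary, and toral Kummer-faithfulness are equivalent for Galois
extensions of $\Q$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a family of infinite algebraic extensions of $\Q$ over
which Mordell--Weil groups have no nonzero divisible elements. In 2015,
Mochizuki~\cite{Moc} introduced the class of Kummer-faithful fields, defined by
this property, to serve as base fields in anabelian geometry. Ozeki and
Taguchi~\cite{OT} then defined a cohomological variant. Large algebraic
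extensions with these properties are constructed in
\cite{OT, Oht, AT, Asa}, and the situation over $p$-adic fields is studied in
\cite{Oze, Yam}. Our aim is to simplify the proof of the main theorem of
Asayama and Taguchi~\cite[Theorem~1.2]{AT}.

All fields below are subfields of $\Qbar$ unless they are fields of
coefficients, and $G_K$ denotes $\mathrm{Gal}(\Qbar/K)$. We need the following
notions.

\begin{definition}\label{def}
\begin{enumerate}[(i)]
\item (\cite[Definition~1.5]{Moc})
We call $K$ \textit{Kummer-faithful} if $\bigcap_{n\ge1}nA(L)=0$ whenever $L/K$
is finite and $A$ is a semiabelian variety over $L$. Requiring this for tori
only defines \textit{torally Kummer-faithful} fields.
\item (\cite[Definition~2.6~(2)]{OT})
We call $K$ \textit{highly Kummer-faithful} if the space of coinvariants
\[
H^i_{\et}(X_{\Qbar},\Ql(r))_{G_L}
\]
vanishes whenever $L/K$ is finite, $X$ is a proper smooth variety over $L$,
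$\ell$ is a prime, and $i,r$ are integers with $i\ne2r$.
\end{enumerate}
\end{definition}

Fix a number field $k$, an integer $g\ge1$, and an integer $m_p\ge0$ for each
prime $p$, and write $\m=(m_p)_p$. For a semiabelian variety $A$ over $k$ and
$n\ge1$, put $n^{-1}A(k)=\{x\in A(\Qbar)\mid nx\in A(k)\}$. The field in
question is
\[
\Kgm\coloneqq k\bigl(p^{-m_p}A(k)\mid A,\,p\bigr),
\]
where $p$ runs over the primes and $A$ over the semiabelian varieties over $k$
with $\dim A\le g$. The result we reprove is:

\begin{theorem}[Asayama--Taguchi; $=$~Theorem~\ref{main-body}]\label{main}
For all $k$, $g$, and $\m$, the extension $\Kgm$ of $k$ is a highly
Kummer-faithful field.
\end{theorem}

The only earlier proof that we know is the one in~\cite{AT}. It bounds the
upper ramification breaks of $\Kgm/k$ at each finite place, and has three
parts:
\begin{itemize}
\item The breaks of the subfield $\kgm$ generated by the torsion groups
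$A[p^{m_p}]$ are bounded in \cite[Theorem~3.3]{OT}, by means of semistable
reduction and the finiteness of the number of extensions of a local field of
given degree.
\item The breaks of the Kummer extensions $k(p^{-m_p}A(k))/k(A[p^{m_p}])$ are
bounded by local class field theory and the $p$-adic logarithm, and the two
bounds are combined by means of Herbrand functions
\cite[Lemmas~2.1 and~2.2]{AT}.
\item Bounded breaks imply high Kummer-faithfulness, by global class field
theory and Deligne's theorem on weights \cite[Corollary~2.15]{OT}.
\end{itemize}

We use none of these statements. In place of the breaks we bound the
\textit{exponent} of wild inertia: for each prime $\ell$ there is an $N$ such
that $\sigma^N$ fixes $\Kgm$ for every wild inertia element $\sigma$ at $\ell$.
For $p=\ell$ this is a count of conjugates, and for $p\ne\ell$ it follows from
unipotence. Torsion points and division points are handled together. Moreover,
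such a bound passes at once to finite extensions and to conjugates over $\Q$.
We can therefore work with a character of $G_\Q$, and for such a character
Minkowski's discriminant theorem does the job of class field theory. Semistable
reduction and Deligne's theorem remain as inputs, as in the earlier proof.

\begin{remark}
Two ideas in our proof are due to Ozeki and Taguchi. One is to compare the
ramification of a determinant character with its weight
\cite[Section~2.2]{OT}. The other is to make inertia unipotent by Raynaud's
criterion and Minkowski's lemma, so that wild inertia acts trivially on torsion
prime to the residue characteristic \cite[proof of Theorem~3.3]{OT}.
Restriction of scalars to $\Q$ is also a familiar device; compare the work of
Ribet~\cite{Rib} and R\"ossler--Szamuely~\cite{RS} on cyclotomic extensions.
Our contribution is to combine that device with the exponent bound, which makes
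the rest of the machinery unnecessary. The results of~\cite{AT} on fixed fields
of random automorphisms are independent of Theorem~\ref{main} and are not
treated here.
\end{remark}

Together with the Kronecker--Weber theorem, the same argument gives a
criterion which was obtained for abelian extensions of $\Q$ in
\cite[Section~3.2]{OT}. It is not needed for Theorem~\ref{main}.

\begin{proposition}[see Proposition~\ref{crit-body}]
A Galois extension of $\Q$ is highly Kummer-faithful if and only if it is
torally Kummer-faithful.
\end{proposition}

Section~\ref{sec-known} states the classical results that we quote.
Section~\ref{sec-proof} contains the whole proof of Theorem~\ref{main}, and
Section~\ref{sec-galois} derives the criterion.

\section{Known results used in the proof}\label{sec-known}

For a place $w$ of $\Qbar$ above a prime $q$, let
$P_w\subset I_w\subset G_\Q$ be the wild inertia group and the inertia group.
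The group $P_w$ is pro-$q$, and an arithmetic Frobenius element $\phi$ at $w$
satisfies
\begin{equation}\label{tame}
\phi t\phi^{-1}\in t^qP_w\qquad\text{for all }t\in I_w
\end{equation}
(see \cite[Section~7.5]{NSW}). We put $W_q=\bigcup_{w\mid q}P_w$. This subset
of $G_\Q$ is stable under conjugation.

\begin{theorem}\label{known}
\begin{enumerate}[\upshape(1)]
\item \textup{(Minkowski; see \cite[Chapter~III, (2.18)]{Neu})}
Every number field other than $\Q$ is ramified at some prime. Equivalently,
the groups $I_w$ generate a dense subgroup of $G_\Q$.
\item \textup{(Minkowski~\cite{Min})}
The kernel of $\mathrm{GL}_d(\Z)\to\mathrm{GL}_d(\Z/3\Z)$ is torsion-free.
\item \textup{(Raynaud, Grothendieck \cite[Propositions~4.7 and~3.5]{Gro})}
Let $B$ be an abelian variety over a number field $k$, and let $w\mid\ell$. If
$\tau\in I_w\cap G_k$ acts trivially on $B[12]$, then it acts unipotently on
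$B[p^m]$ for every prime $p\ne\ell$ and every $m\ge0$.
\item \textup{(Deligne \cite[Corollaire~3.3.9]{Del}, with smooth proper base
change)}
Let $Y$ be a proper smooth $\Q$-scheme, not necessarily geometrically
connected. For all but finitely many primes $q$, the representation
$H^i_{\et}(Y\otimes_\Q\Qbar,\Ql(r))$ is unramified at $q$, and the eigenvalues
of a geometric Frobenius element $\mathrm{Fr}_q$ are algebraic numbers of
absolute value $q^{(i-2r)/2}$ in every complex embedding.
\end{enumerate}
\end{theorem}

Statement (3) is the Galois-theoretic form of the fact that $B$ has semistable
reduction over $k(B[12])$. The number $12$ appears because at least one of $3$
and $4$ is prime to $\ell$.

\section{Proof of Theorem~\ref{main}}\label{sec-proof}

The proof rests on two lemmas, in both of which $\ell$ is a fixed prime. Note
that, for any $\sigma\in G_\Q$, the power $\sigma^{d!}$ fixes every algebraic
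number of degree at most $d$, since $\sigma$ permutes its conjugates.

\begin{lemma}\label{exponent}
There is an integer $N\ge1$ such that $\sigma^N\in G_{\Kgm}$ for all
$\sigma\in W_\ell$.
\end{lemma}

\begin{proof}
Put $n=12\ell^{m_\ell}$ and $N=([k:\Q]\,n^{2g})!$. Let $\sigma\in W_\ell$ and
$\tau=\sigma^N$, so that $\tau\in G_k$. Let $A$ be any semiabelian variety over
$k$ of dimension $\le g$. The conjugates over $k$ of a point $x\in n^{-1}A(k)$
lie in $x+A[n]$, so $[k(x):k]\le n^{2g}$. Hence
\begin{equation}\label{fix}
\tau\text{ fixes every point of }n^{-1}A(k).
\end{equation}
In particular, $\tau$ fixes every point of $\ell^{-m_\ell}A(k)$.

Now let $p\ne\ell$ and $m=m_p$. Write $A$ as an extension of an abelian variety
$B$ by a torus $T$, and let $\Lambda$ be the cocharacter lattice of
$T_{\Qbar}$. By~\eqref{fix} applied to $B$, $T$, and $\Gm$, the element $\tau$
acts trivially on $B[12]$, on $T[3]=\Lambda\otimes\mu_3$, and on $\mu_3$. Thus
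it acts trivially on $\Lambda/3\Lambda$. As it has finite order on $\Lambda$,
it acts trivially on $\Lambda$ by Theorem~\ref{known}~(2). Since $\mu_{p^m}$ is
unramified at $\ell$, it acts trivially on $T[p^m]=\Lambda\otimes\mu_{p^m}$. By
Theorem~\ref{known}~(3) it is unipotent on $B[p^m]$, and therefore on $A[p^m]$.

Let $x\in p^{-m}A(k)$, so that $\tau x-x\in A[p^m]$. Since $\tau$ lies in a
pro-$\ell$ group, there is a power $a$ of $\ell$ with
\[
0=\tau^ax-x=(1+\tau+\dots+\tau^{a-1})(\tau x-x).
\]
On $A[p^m]$, the operator $1+\tau+\dots+\tau^{a-1}$ is the sum of the
invertible scalar $a$ and a nilpotent operator, so it is invertible. Hence
$\tau x=x$.
\end{proof}

\begin{lemma}\label{character}
A continuous character $\chi\colon G_\Q\to\Zl^\times$ which is trivial on
$W_\ell$ has finite order.
\end{lemma}

\begin{proof}
The character $\psi=\chi^{2(\ell-1)}$ takes values in the torsion-free
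pro-$\ell$ group $1+2\ell\Zl$. Let $w$ be a place above any prime $q$. Then
$\psi(P_w)=1$: for $q=\ell$ this is the hypothesis, and for $q\ne\ell$ it holds
because $P_w$ is pro-$q$. For $t\in I_w$, relation~\eqref{tame} now gives
$\psi(t)^{q-1}=1$, so $\psi(t)=1$. By Theorem~\ref{known}~(1), we get $\psi=1$.
\end{proof}

We can now prove the theorem.

\begin{theorem}\label{main-body}
Let $k$ be a number field, $g\ge1$ an integer, and $\m=(m_p)_p$ any family of
non-negative integers. If $L/\Kgm$ is a finite extension and $X$ is a proper
smooth variety over $L$, then
\[
H^i_{\et}(X_{\Qbar},\Ql(r))_{G_L}=0
\]
for every prime $\ell$ and all integers $i,r$ with $i\ne2r$.
\end{theorem}

\begin{proof}
Choose a number field $F\subset L$ so large that $L=F\Kgm$ and
$X=Y\otimes_FL$ for a proper smooth $F$-scheme $Y$. Multiplying the integer $N$
of Lemma~\ref{exponent} by $[F:\Q]!$, we may assume that the group
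\[
H=\langle\,\sigma^N\mid\sigma\in W_\ell\,\rangle
\]
is contained in $G_L$. It is normal in $G_\Q$ because $W_\ell$ is stable under
conjugation.

Regard $Y$ as a proper smooth $\Q$-scheme and put
$V=H^i_{\et}(Y\otimes_\Q\Qbar,\Ql(r))$. The scheme $Y\otimes_\Q\Qbar$ is the
disjoint union of the base changes of $Y$ along the embeddings $F\to\Qbar$, and
the inclusion gives the $G_L$-stable piece $X_{\Qbar}$. Restriction to this
piece induces a surjection
\[
V_H\longrightarrow H^i_{\et}(X_{\Qbar},\Ql(r))_{G_L}.
\]
So it suffices to show that $d=\dim V_H$ is zero.

Since $H$ is normal, $V_H$ is a quotient of $V$ as a representation of $G_\Q$.
Let $\chi\colon G_\Q\to\Zl^\times$ be its determinant. As $\chi(H)=1$, the
character $\chi^N$ is trivial on $W_\ell$, so $\chi$ has finite order by
Lemma~\ref{character}. On the other hand, $\chi(\mathrm{Fr}_q)$ is a product of
$d$ eigenvalues of $\mathrm{Fr}_q$ on $V$. For a large prime $q$,
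Theorem~\ref{known}~(4) therefore gives
\begin{equation}\label{weight}
1=|\chi(\mathrm{Fr}_q)|=q^{d(i-2r)/2}.
\end{equation}
Since $i\ne2r$, we conclude that $d=0$.
\end{proof}

\section{Kummer-faithfulness for Galois extensions of
\texorpdfstring{$\Q$}{Q}}\label{sec-galois}

In the proof of Theorem~\ref{main-body}, the field $\Kgm$ served only to
provide a suitable normal subgroup $H$. Another choice of $H$ yields the
criterion announced in the introduction.

\begin{proposition}\label{crit-body}
For a Galois extension $K$ of $\Q$, the following are equivalent:
\begin{enumerate}[\upshape(a)]
\item $K$ is highly Kummer-faithful;
\item $K$ is Kummer-faithful;
\item $K$ is torally Kummer-faithful;
\item $K(\mu_{\ell^\infty})/K$ is infinite for every prime $\ell$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \cite[Proposition~2.8]{OT}, (a) implies (b) for any Galois extension of a
number field, and (b) clearly implies (c). Since $\mu_{\ell^\infty}$ is a
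nonzero divisible group, (c) implies (d).

Assume (d), and let $L$, $X$, $\ell$, $i$, $r$ be as in
Definition~\ref{def}~(ii). The Galois closure $L'$ of $L$ over $\Q$ is finite
over $K$. Define $V$ and $\chi=\det V_H$ as in the proof of
Theorem~\ref{main-body}, now with $H=G_{L'}$. If $\chi$ had infinite order,
then $\chi^{2(\ell-1)}$ would cut out a $\Zl$-extension of $\Q$ inside $L'$. By
the Kronecker--Weber theorem, the only $\Zl$-extension of $\Q$ is the
cyclotomic one. Thus $L'(\mu_{2\ell})$ would contain $\mu_{\ell^\infty}$,
contrary to (d). Hence $\chi$ has finite order, and \eqref{weight} again gives
$V_H=0$. This proves (a).
\end{proof}

\end{document}
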